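\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\const}{\mathrm{const}}

\title{\large \bf On the Random Variables $\mathbf{X}(s)$ and Painlev\'e III$'$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assiotis, Bedert, Gunes and Soor showed that, for every real $s>-\frac12$, the characteristic function of the limiting normalised trace $\mathbf{X}(s)$ of a Hua-Pickrell matrix is governed by a $\sigma$-Painlev\'e III$'$ equation. We give a short elementary proof of their theorem which imports no result about Painlev\'e equations. The differential equation comes from one quadratic identity, obtained by dividing two orthogonal polynomials by $x\pm1$. Positivity, analyticity and the passage to the limit all come from one change of variables, which shows that $\mathbf{X}(s)$ is a mixture of centred Gaussians.
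\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let us start by recalling what $\mathbf{X}(s)$ is and where it occurs.

\begin{defn}
For real $s>-\frac12$, consider the determinantal point process $\mathbf{C}^{(s)}$ on $\mathbb{R}^*=\mathbb{R}\setminus\{0\}$ whose kernel is
\begin{equation*}
K^{(s)}(x,y)=\frac{1}{2\pi}\frac{\Gamma(s+1)^2}{\Gamma(2s+1)\Gamma(2s+2)}\,\frac{T(x)R(y)-T(y)R(x)}{x-y},
\end{equation*}
where, in terms of Bessel functions and as in \cite[Section 2]{BO},
\begin{align*}
T(x)&=2^{2s-\frac12}\,\Gamma\left(s+\tfrac12\right)|x|^{-\frac12}J_{s-\frac12}\left(1/|x|\right),\\
R(x)&=\sgn(x)\,2^{2s+\frac12}\,\Gamma\left(s+\tfrac32\right)|x|^{-\frac12}J_{s+\frac12}\left(1/|x|\right).
\end{align*}
We write $\mathbf{X}(s)$ for the following limit, which exists almost surely by a theorem of Qiu \cite{Qiu}:
\begin{equation*}
\mathbf{X}(s)=\lim_{m\to\infty}\ \sum_{x\in\mathbf{C}^{(s)},\ |x|>m^{-2}}x.
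\end{equation*}
\end{defn}

\paragraph{Joint moments.} Take the characteristic polynomial of a Haar-distributed $N\times N$ unitary matrix, multiplied by the phase that makes it real on the unit circle. Its joint absolute moment with its derivative, with exponents $2s-2h$ and $2h$ where $0\le h<s+\frac12$, is asymptotic to an explicit multiple of $N^{s^2+2h}\,\E|\mathbf{X}(s)|^{2h}$. This is a theorem of Assiotis, Keating and Warren \cite{AKW}. The same expectation is conjectured to appear in the joint moments of Hardy's function, see \cite{AKW}, \cite{ABGS}.

\paragraph{Hua-Pickrell measures.} These are unitarily invariant laws on infinite Hermitian matrices. Their ergodic decomposition was determined by Borodin and Olshanski \cite{BO} and Qiu \cite{Qiu}, and one of its parameters, the limiting normalised trace, is distributed as $\mathbf{X}(s)$. As in \cite{ABGS}, it is through this description that we work with $\mathbf{X}(s)$.

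\subsection{Main result}

\paragraph{Painlev\'e equation.} Our aim is a simple proof of the following theorem of Assiotis, Bedert, Gunes and Soor \cite[Theorem 1.2]{ABGS}.

\begin{thm}\label{thm:main}
For every real $s>-\frac12$, the function $\phi^{(s)}(t)=\E\big(e^{\frac{it}{2}\mathbf{X}(s)}\big)$ is strictly positive on $\mathbb{R}$. The function
\begin{equation*}
\tau^{(s)}(t)=t\frac{d}{dt}\log\phi^{(s)}(t)
\end{equation*}
is real analytic on $\mathbb{R}^*$, and there it satisfies the $\sigma$-Painlev\'e III$'$ equation
\begin{equation}\label{eq:PIII}
\left(t\frac{d^2\tau^{(s)}}{dt^2}\right)^2=-4t\left(\frac{d\tau^{(s)}}{dt}\right)^3+\left(4s^2+4\tau^{(s)}\right)\left(\frac{d\tau^{(s)}}{dt}\right)^2+t\frac{d\tau^{(s)}}{dt}-\tau^{(s)}.
\end{equation}
It extends continuously to the origin, with
\begin{equation}\label{eq:bc}
\begin{cases}
\tau^{(s)}(0)=0, & \text{for } s>-\frac12,\\[1ex]
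\frac{d}{dt}\tau^{(s)}(t)\big|_{t=0}=0, & \text{for } s>0,
\end{cases}
\end{equation}
and for $s>\frac12$ it is continuously differentiable on all of $\mathbb{R}$.
\end{thm}

\begin{rmk}
In \cite{ABGS} the two conditions in \eqref{eq:bc} are stated for $s>0$ and $s>\frac12$ respectively. The wider ranges cost nothing here. They can also be read off from the small $t$ expansions of Bothner and Wei \cite{BW1}.
\end{rmk}

\paragraph{Earlier proofs.} The proof in \cite{ABGS} uses an identity of Winn \cite{Winn} to express the characteristic function of the trace of an $N\times N$ Hua-Pickrell matrix as a Hankel determinant, and lets $N\to\infty$ in a Painlev\'e V equation for that determinant. This equation is quoted. It rests either on Okamoto's $\tau$-function theory, as in Forrester and Witte \cite{FW}, or on the ladder operator computation of Chen and McKay \cite{CM} followed by analytic continuation in an exponent. The limit is justified by a holomorphic extension and Montel's theorem, and a further argument excludes zeros. Both of these steps distinguish between $s>0$ and $s\le0$.

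More recently, Bothner and Wei obtained \eqref{eq:PIII} by a Riemann-Hilbert steepest descent analysis \cite{BW1}. They also extended it to complex $s$ \cite{BW2}, again using a Riemann-Hilbert problem at finite $N$. Those papers contain much else, such as the behaviour of $\tau^{(s)}$ at infinity, which we do not attempt to recover.

\paragraph{The present proof.} We keep the approximation by finite matrices from \cite{AKW}, \cite{ABGS}, and replace each of the three steps that follow it.

First, Winn's identity is Plancherel's theorem for the Wishart density (Proposition \ref{prop:integral}). The identity is Winn's, and computations of this kind on the cone of positive matrices are classical, see Herz \cite{Herz}.

Second, the Painlev\'e V equation follows in a few lines from a single quadratic identity (Proposition \ref{prop:quadratic}). The closest earlier computation is that of Basor, Chen and Ehrhardt \cite{BCE} for the weight $(1-x)^\alpha(1+x)^\beta e^{-tx}$ on $[-1,1]$. There the analogous identity is extracted from ladder operators, their compatibility conditions and a sum rule, and the $\sigma$-form is reached through Riccati equations. We use the same Toda relations and a similar final elimination, but we prove the identity by polynomial division and need none of the intermediate structure. The division argument is an integral-free form of the classical Casorati identity for orthogonal polynomials and their Cauchy transforms, which goes with Laguerre's method, see Magnus \cite{Magnus}. Clearing denominators before integrating by parts, so as to allow negative exponents, is also done for ladder operators in \cite{MF}, \cite{LL}.

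Third, $\phi^{(s)}(t)=\E(e^{-t^2V})$ for a non-negative random variable $V$ (Proposition \ref{prop:mixture}). This gives positivity, analyticity and convergence of derivatives together, for all $s>-\frac12$ at once. At finite $N$, a Gaussian mixture representation can also be deduced from Assiotis' matrix Bougerol identity \cite{Bougerol}, which is a result of stochastic calculus. Here it comes from the substitution $x=\sqrt{t^2+z}$.

\section{Proof of the Main Result}

\subsection{Preliminaries}

We fix $s>-\frac12$ and drop it from the notation. Primes denote derivatives in $t$ unless another variable is shown, and $\const$ is a positive constant depending only on $N$ and $s$. Let $\mathbf{H}_N$ be a random element of the space $\mathbb{H}(N)$ of $N\times N$ Hermitian matrices, with the Hua-Pickrell law
\begin{equation}\label{eq:HP}
\const\cdot\det\left(1+H^2\right)^{-s-N}dH.
\end{equation}
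We quote two facts about these matrices. Both belong to the construction of $\mathbf{X}(s)$, and both are inputs to \cite{ABGS} as well.
\begin{itemize}
\item[(A)] $\frac1N\Tr\mathbf{H}_N$ converges in distribution to $\mathbf{X}(s)$. See \cite[Sections 5 and 6]{BO} and \cite[Theorem 1.2]{Qiu}.
\item[(B)] Every diagonal entry of $\mathbf{H}_N$ has the law of $\mathbf{H}_1$, with density proportional to $(1+x^2)^{-s-1}$. Indeed, the laws \eqref{eq:HP} are unitarily invariant and are consistent under taking corners \cite[Proposition 3.1]{BO}.
\end{itemize}
Everything else that we use is textbook material. In particular, by Weyl's integration formula, the eigenvalue map sends Lebesgue measure on $\mathbb{H}(N)$ to $\const\cdot\Delta(\mathbf{x})^2d\mathbf{x}$, where $\Delta(\mathbf{x})=\prod_{j<k}(x_k-x_j)$. We put
\begin{equation*}
\Phi_N(t)=\E\left(e^{it\Tr\mathbf{H}_N}\right),\qquad \phi_N(t)=\Phi_N\left(\frac{t}{2N}\right),\qquad \tau_N(t)=t\frac{d}{dt}\log\phi_N(t).
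\end{equation*}
These functions are even because \eqref{eq:HP} is invariant under $H\mapsto-H$. By (A), $\phi_N\to\phi$ pointwise.

\subsection{Proofs}

The equation at finite $N$ is the following. It is \cite[Proposition 2.1]{ABGS} with the terms regrouped, and we prove it from scratch.

\begin{prop}\label{prop:PV}
On $(0,\infty)$ the function $\phi_N$ is smooth and positive, and with $u_N=\tau_N-t\tau_N'$ we have
\begin{equation}\label{eq:PV}
(t\tau_N'')^2=4\left(s^2+u_N\right)(\tau_N')^2-u_N\left(1+\frac{2s}{N}-\frac{u_N}{N^2}\right).
\end{equation}
\end{prop}

The proof has two ingredients. The first is Winn's identity \cite{Winn}, written in shifted variables.

\begin{prop}\label{prop:integral}
For $t\ge0$,
\begin{equation}\label{eq:integral}
\Phi_N(t)=\const\int_{(t,\infty)^N}\Delta(\mathbf{x})^2\prod_{j=1}^N\left(x_j^2-t^2\right)^se^{-x_j}\,d\mathbf{x}.
\end{equation}
\end{prop}

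\begin{proof}
On $\mathbb{H}(N)$, let $W(Y)=\det(Y)^se^{-\Tr Y}$ if $Y$ is positive definite and $W(Y)=0$ otherwise. Since $2s>-1$, Weyl's formula shows that $W\in L^1\cap L^2$. Up to normalisation $W$ is the complex Wishart density, which has the classical Fourier transform\footnote{For $A=\mathrm{diag}(a_1,\dots,a_N)$ with $a_j>0$, the substitution $Y\mapsto A^{-1/2}YA^{-1/2}$ has Jacobian $\det(A)^{-N}$ and gives $\int_{Y>0}\det(Y)^se^{-\Tr(AY)}dY=\const\prod_ja_j^{-s-N}$. Both sides are holomorphic in $\Re a_j>0$, so we may take $A=1+iH$ with $H$ diagonal. Unitary invariance gives the general case.}
\begin{equation*}
\widehat{W}(H)=\int W(Y)e^{-i\Tr(HY)}dY=\const\cdot\det\left((1+iH)^{-s-N}\right).
\end{equation*}
So the density in \eqref{eq:HP} is $\const\cdot|\widehat{W}|^2$. The transform of $W(\cdot+tI)$ is $e^{it\Tr H}\widehat{W}(H)$, and Plancherel's theorem gives
\begin{equation*}
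\Phi_N(t)=\const\int W(Y+tI)W(Y)\,dY=\const\int_{X>tI}\det\left(X^2-t^2I\right)^se^{-\Tr X}dX,
\end{equation*}
where $X=2Y+tI$. Weyl's formula turns this into \eqref{eq:integral}.
\end{proof}

For the second ingredient, let $t>0$ and write
\begin{equation*}
\langle f\rangle=\int_1^\infty f(x)\,(x^2-1)^se^{-tx}\,dx.
\end{equation*}
Let $P_n(x)=x^n+p_nx^{n-1}+\cdots$, with $p_0=0$, be the monic orthogonal polynomials for this weight, and put
\begin{gather*}
h_n=\langle P_n^2\rangle,\qquad b_n=\frac{\langle xP_n^2\rangle}{h_n},\qquad v_n=tb_n-2n-2s-1,\\
\beta=\frac{h_N}{h_{N-1}},\qquad r=p_N+t\beta.
\end{gather*}

\begin{prop}\label{prop:quadratic}
For $\epsilon=1$ and for $\epsilon=-1$,
\begin{equation}\label{eq:quadratic}
\beta\,(v_N+\epsilon t)(v_{N-1}+\epsilon t)=(r-\epsilon N)(r-\epsilon N-2\epsilon s).
\end{equation}
\end{prop}

\begin{proof}
Define a linear functional on polynomials\footnote{For $s>0$ one has $\ell(f)=2\epsilon s\langle f/(x-\epsilon)\rangle$. This explains the definition but is not used.} by
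\begin{equation*}
\ell(f)=\big\langle(x+\epsilon)(tf-\partial_xf)-(2s+1)f\big\rangle.
\end{equation*}
For a polynomial $g$, the function $g(x)(x^2-1)^{s+1}e^{-tx}$ vanishes at $1$ and at $\infty$. Integrating its derivative gives $\langle(x^2-1)(tg-\partial_xg)\rangle=(2s+2)\langle xg\rangle$, and hence
\begin{equation*}
\ell\big((x-\epsilon)g\big)=\big\langle\big[(2s+2)x-(x+\epsilon)-(2s+1)(x-\epsilon)\big]g\big\rangle=2\epsilon s\langle g\rangle.
\end{equation*}
Dividing $f$ by $x-\epsilon$ with remainder, we obtain for all polynomials $f$ and $g$
\begin{equation*}
\ell(fg)=f(\epsilon)\,\ell(g)+2\epsilon s\left\langle\frac{f(x)-f(\epsilon)}{x-\epsilon}\,g\right\rangle.
\end{equation*}
Let each of $f$ and $g$ be either $P=P_N$ or $Q=P_{N-1}$. By orthogonality the last bracket vanishes, except for $(f,g)=(P,Q)$, when it equals $h_{N-1}$. Thus
\begin{align*}
\ell(P^2)&=P(\epsilon)\ell(P), & \ell(PQ)&=Q(\epsilon)\ell(P),\\
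\ell(Q^2)&=Q(\epsilon)\ell(Q), & \ell(PQ)-2\epsilon sh_{N-1}&=P(\epsilon)\ell(Q).
\end{align*}
The two columns have the same product:
\begin{equation}\label{eq:product}
\ell(P^2)\,\ell(Q^2)=\ell(PQ)\,\big(\ell(PQ)-2\epsilon sh_{N-1}\big).
\end{equation}
It remains to evaluate these terms from the definition of $\ell$. We have $\langle xPQ\rangle=h_N$, and comparing the top two coefficients,
\begin{equation*}
(x+\epsilon)\partial_xP_n=nP_n+(\epsilon n-p_n)x^{n-1}+\text{lower terms}.
\end{equation*}
Orthogonality therefore gives
\begin{equation*}
\ell(P_n^2)=h_n(v_n+\epsilon t),\qquad \ell(PQ)=th_N-(\epsilon N-p_N)h_{N-1}=h_{N-1}(r-\epsilon N).
\end{equation*}
Substitute these values in \eqref{eq:product} and divide by $h_{N-1}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PV}]
Let $M=N(N+2s)$. In \eqref{eq:integral} replace $x_j$ by $tx_j$, write $\Delta(\mathbf{x})=\det[P_{k-1}(x_j)]_{j,k=1}^N$ and expand. By orthogonality,
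\begin{equation}\label{eq:heine}
\Phi_N(t)=\const\cdot t^M\,h_0h_1\cdots h_{N-1}>0.
\end{equation}
The $h_n$ and the coefficients of $P_n$ are smooth in $t>0$, being rational functions of the moments $\langle x^k\rangle$. Since $\partial_tP_n=p_n'x^{n-1}+\cdots$, differentiating $\langle P_n^2\rangle=h_n$ and $\langle P_NP_{N-1}\rangle=0$ gives the Toda relations
\begin{equation}\label{eq:toda}
h_n'=-b_nh_n,\qquad p_N'=\beta.
\end{equation}
Also $xP_n-P_{n+1}=(p_n-p_{n+1})x^n+\cdots$, so $b_n=p_n-p_{n+1}$ and $b_0+\dots+b_{N-1}=-p_N$.

Put $\sigma=t(\log\Phi_N)'$ and $U=\sigma-t\sigma'$. By \eqref{eq:heine} and \eqref{eq:toda},
\begin{equation*}
\sigma=M+tp_N,\qquad \sigma'=r,\qquad U=M-t^2\beta,
\end{equation*}
and since $\beta'=\beta(b_{N-1}-b_N)$,
\begin{equation*}
t\sigma''=-U'=t\beta\,(2+tb_{N-1}-tb_N)=t\beta\,(v_{N-1}-v_N).
\end{equation*}
This gives the difference of $v_{N-1}$ and $v_N$. Their sum and product are given by the parts of \eqref{eq:quadratic} that are odd and even in $\epsilon$:
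\begin{equation*}
t\beta\,(v_{N-1}+v_N)=-2(N+s)r,\qquad \beta\,v_{N-1}v_N=r^2+M-t^2\beta=r^2+U.
\end{equation*}
Now $(a-b)^2=(a+b)^2-4ab$ and $(N+s)^2-M=s^2$ yield
\begin{equation*}
(t\sigma'')^2=4(N+s)^2r^2-4(M-U)(r^2+U)=4(s^2+U)(\sigma')^2-4U(M-U).
\end{equation*}
Finally, $\tau_N(t)=\sigma(t/2N)$ and $u_N(t)=U(t/2N)$. Evaluating the last display at $t/2N$ and dividing by $4N^2$ gives \eqref{eq:PV}.
\end{proof}

All the analysis needed to let $N\to\infty$ in \eqref{eq:PV} is contained in the next proposition.

\begin{prop}[Gaussian mixture]\label{prop:mixture}
There are random variables $V_N$ and $V$ with values in $[0,\infty)$ such that $V_N\to V$ in distribution and, for all $t\in\mathbb{R}$,
\begin{equation*}
\phi_N(t)=\E\big(e^{-t^2V_N}\big),\qquad \phi(t)=\E\big(e^{-t^2V}\big).
\end{equation*}
\end{prop}

\begin{proof}
By evenness we may take $t\ge0$. In \eqref{eq:integral} substitute $x_j=\sqrt{t^2+z_j}$. Then $dx_j=dz_j/(2x_j)$ and $x_k-x_j=(z_k-z_j)/(x_j+x_k)$, so
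\begin{equation*}
\Phi_N(t)=\const\int_{(0,\infty)^N}F(\mathbf{x})\,\Delta(\mathbf{z})^2\prod_{j=1}^Nz_j^s\,d\mathbf{z},\qquad
F(\mathbf{x})=\prod_{j=1}^N\frac{e^{-x_j}}{x_j}\prod_{j<k}\frac{1}{(x_j+x_k)^2}.
\end{equation*}
Here $t$ enters only through $F(\mathbf{x})$. Since $e^{-x}/x=\int_1^\infty e^{-ax}da$ and $x^{-2}=\int_0^\infty ae^{-ax}da$ for $x>0$, we can write $F(\mathbf{x})=\int\prod_je^{-a_jx_j}\,\mu(d\mathbf{a})$ with a fixed positive measure $\mu$ on $[1,\infty)^N$. Next, the Laplace transform of the one-sided stable law of index $\frac12$ (see \cite[XIII.3]{Feller}) gives
\begin{equation*}
e^{-a_jx_j}=e^{-a_j\sqrt{t^2+z_j}}=\int_0^\infty e^{-(t^2+z_j)y_j}\,\frac{a_j\,e^{-a_j^2/(4y_j)}}{2\sqrt{\pi}\,y_j^{3/2}}\,dy_j.
\end{equation*}
By Tonelli's theorem, $\Phi_N(t)$ is therefore the integral of $e^{-t^2(y_1+\dots+y_N)}$ against a positive measure in $(\mathbf{z},\mathbf{a},\mathbf{y})$ that does not depend on $t$. The total mass of this measure is $\Phi_N(0)=1$, and we take $V_N=(y_1+\dots+y_N)/(4N^2)$.

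The Laplace transforms $\E(e^{-\lambda V_N})=\phi_N(\sqrt\lambda)$ converge for $\lambda\ge0$ to $\phi(\sqrt\lambda)$, which tends to $1$ as $\lambda\downarrow0$. By the continuity theorem \cite[XIII.1, Theorem 2]{Feller}, $V_N$ converges in distribution to a finite random variable $V$ with Laplace transform $\phi(\sqrt\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Laplace transform of a probability measure on $[0,\infty)$ is positive, and is real analytic on $(0,\infty)$. So by Proposition \ref{prop:mixture}, $\phi>0$ on $\mathbb{R}$ and $\tau$ is real analytic on $\mathbb{R}^*$.

For fixed $t>0$, every $t$-derivative of $e^{-t^2y}$ is a bounded continuous function of $y\ge0$. Since $V_N\to V$ in distribution, all derivatives of $\phi_N$ at $t$ converge to those of $\phi$. As $\phi(t)>0$, the same holds for $\tau_N$ and $\tau$. Letting $N\to\infty$ in \eqref{eq:PV} we get
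\begin{equation*}
(t\tau'')^2=4(s^2+u)(\tau')^2-u,\qquad u=\tau-t\tau',
\end{equation*}
which is \eqref{eq:PIII}. Both sides are even in $t$, so the equation holds on $\mathbb{R}^*$.

We turn to the origin. As $ye^{-y}$ is bounded on $[0,\infty)$, dominated convergence gives
\begin{equation*}
\tau(t)=-\frac{2\,\E\big(t^2Ve^{-t^2V}\big)}{\phi(t)}\longrightarrow0\qquad\text{as }t\to0,
\end{equation*}
which is the first condition in \eqref{eq:bc}. For the second we bound the trace by the diagonal entries, an idea taken from \cite{AKW}. For $1\le k<2s+1$, fact (A) with Fatou's lemma, and then fact (B) with convexity, give
\begin{equation*}
\E|\mathbf{X}(s)|^k\le\liminf_{N\to\infty}\E\left|\tfrac1N\Tr\mathbf{H}_N\right|^k\le\E|\mathbf{H}_1|^k<\infty.
\end{equation*}
If $s>0$ we may take $k=1$, so $\phi\in C^1(\mathbb{R})$. Since $\phi$ is even, $\tau(t)/t=\phi'(t)/\phi(t)\to\phi'(0)=0$ as $t\to0$, that is, $\tau'(0)=0$. If $s>\frac12$ we may take $k=2$, so $\phi\in C^2(\mathbb{R})$ and $\tau\in C^1(\mathbb{R})$.
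\end{proof}

\begin{rmk}
For $s=0$, translating the variables in \eqref{eq:integral} gives $\Phi_N(t)=e^{-N|t|}$. Thus $\mathbf{X}(0)$ is Cauchy distributed, in agreement with \cite[Theorem 1.4]{ABGS}, and $\tau^{(0)}(t)=-|t|/2$. In particular the second condition in \eqref{eq:bc} does not extend to $s=0$.
\end{rmk}

\end{document}
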